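\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\top}{\operatorname{top}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathsf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\fpdim}{fpdim}
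\DeclareMathOperator{\fidim}{fidim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\depth}{depth}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Kb}{\mathrm{K}^{\mathrm{b}}}
\newcommand{\Pf}{\mathcal{P}^{<\infty}}
\newcommand{\If}{\mathcal{I}^{<\infty}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Dualizing bimodules and rigid monoidal categories]{Dualizing bimodules and an Auslander-Buchsbaum formula for rigid monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite dimensional algebra $A$ is Cohen-Macaulay in the sense of Auslander and Reiten when it has a dualizing $(A,B)$-bimodule with $B=A$. We construct dualizing bimodules from a depth function, and show that every rigid monoidal Krull-Schmidt category with finitely many indecomposables carries such a function on its two-sided cells. The algebra of the category satisfies an Auslander-Buchsbaum formula, its finitistic dimension is the largest depth, and it has a dualizing bimodule exactly when this number is finite. Finiteness holds whenever the algebra is positively graded.

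For every finite group, we deduce that the cohomological Mackey functors of finite projective dimension form a contravariantly finite subcategory, and we describe the dualizing bimodule by an endo-$p$-permutation module. We also obtain, for every $d\ge1$, a non-Gorenstein Cohen-Macaulay algebra of finitistic dimension $d$ whose Cohen-Macaulay modules are the $d$-th syzygies. This answers a question of Auslander and Reiten in all dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative Noetherian ring and $X$ a perfect complex over $R$. The Auslander-Buchsbaum formula, applied at each prime ideal, locates the lowest cohomology of $X$:
\begin{equation}\label{commutative}
\inf X=\inf_{\mathfrak p}\,(\depth R_{\mathfrak p}-\pdim X_{\mathfrak p}).
\end{equation}
The modules of finite projective dimension are therefore governed by the depth function. If $R$ is a Cohen-Macaulay local ring with canonical module $\omega$, then Sharp \cite{Sh} showed that $-\otimes_R\omega$ is an equivalence from the category $\Pf(R)$ of finitely generated modules of finite projective dimension to the category $\If(R)$ of those of finite injective dimension.

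Auslander and Reiten \cite{AR2} called a finite dimensional algebra $A$ \emph{Cohen-Macaulay} if some $A$-bimodule induces such an equivalence. Few such algebras are known. Apart from Iwanaga-Gorenstein algebras and algebras of finitistic dimension zero on both sides, the recent list in \cite{HU} consists of an example of Nishida, the contracted preprojective algebras of Chan, Iyama and Marczinzik \cite{CIM}, and tensor products. The aim of this paper is to give a general mechanism that produces Sharp's equivalence. As in commutative algebra, it is a depth function.

It is useful to allow different algebras on the two sides. Recall that a cotilting module $W$ is \emph{$\Ext$-maximal} if $\Ext^m(W,Y)=0$ for all $m>0$ and all $Y$ of finite injective dimension.

\begin{definition}\label{def dualizing}
A bimodule ${}_AW_B$ over finite dimensional algebras is \emph{dualizing} if it is an $\Ext$-maximal cotilting module on both sides and $A\to\End_B(W)$ is an isomorphism. We say that $A$ \emph{has a dualizing bimodule} if such $B$ and $W$ exist.
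\end{definition}

A dualizing bimodule gives quasi-inverse equivalences
\begin{equation}\label{sharp}
-\otimes_AW:\Pf(A)\to\If(B)\quad\text{and}\quad\Hom_B(W,-):\If(B)\to\Pf(A).
\end{equation}
The algebra $B$ is determined by $A$ up to Morita equivalence. By \cite[1.3]{AR2}, $A$ is Cohen-Macaulay precisely when one can take $B=A$. The existence of $W$ forces $\Pf(A)$ to be contravariantly finite and the finitistic projective dimension $\fpdim A$ to be finite. Neither property holds for all algebras; for the second, see \cite{O}. We write $\fidim A=\fpdim A^{\op}$ for the finitistic injective dimension.

Our main source of dualizing bimodules is the following. We call a $k$-linear monoidal category $\CC$ \emph{finitary rigid} if it is Hom-finite and Krull-Schmidt, has finitely many indecomposables, and every object has a left and a right dual. No braiding is assumed, and the unit may be decomposable. Thus the fiat $2$-categories of \cite{MM} are included. The \emph{algebra of $\CC$} is $A=\End_\CC(M)$ for a basic additive generator $M$, so that $\Kb(\CC)=\Kb(\proj A)$.

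The role of the prime ideals is played by the \emph{cells}, that is, the classes of indecomposables generating the same two-sided tensor ideal. For an indecomposable $F$, let $P_F$ and $S_F$ be the corresponding projective and simple $A$-modules. For a cell $J$, put
\[\depth J:=\inf\{m\mid\Ext^m_A(S_F,P_K)\ne0\text{ for some }F,K\in J\}\in\mathbb N\cup\{\infty\}.\]
Let $M_J$ be the sum of the objects in $J$. For $X\in\Kb(\CC)$, let $\pdim_JX$ be the largest $m$ such that the minimal complex of $M_J\otimes X$ has a summand from $J$ in degree $-m$, or $-\infty$ if there is none.

\begin{theorem}[Theorem \ref{monoidal main}]\label{intro monoidal}
Let $A$ be the algebra of a finitary rigid category $\CC$.
\begin{enumerate}[\rm(1)]
\item For each $X\in\Kb(\CC)$ we have $\inf X=\min_J(\depth J-\pdim_JX)$.
\item We have $\fpdim A=\fidim A=\max_J\depth J$.
\item This number is finite if and only if $\Pf(A)$ is contravariantly finite, if and only if $A$ has a dualizing bimodule. This is the case whenever $A$ is positively graded.
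\end{enumerate}
\end{theorem}

Two special situations were understood before. Projective objects of a finite tensor category are injective \cite{EO}, which is a case of depth zero. For the BGG category $\mathcal O$, the projective dimensions of injectives are given by Lusztig's $\mathbf a$-function \cite{Maz}, and the blocks are Auslander regular \cite{KMM}. Theorem \ref{intro monoidal} needs no Gorenstein hypothesis, and the depth need not be monotone on cells.

For a finite group $G$ and an algebraically closed field of characteristic $p$, the $p$-permutation modules form a finitary rigid category. The modules over its algebra are the cohomological Mackey functors \cite{Y}. Tambara \cite{Ta} computed the finitistic dimension of this algebra. Bouc, Stancu and Webb \cite{BSW} showed that it is Iwanaga-Gorenstein only for cyclic or dihedral Sylow subgroups. We obtain a duality for all groups. Put $\delta(1)=0$ and $\delta(P)=1+r(P)$ for a $p$-group $P\ne1$, where $r(P)$ is the minimal number of generators.

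\begin{theorem}[Theorem \ref{Mackey main}]\label{intro Mackey}
Let $A$ be the algebra of the category of $p$-permutation $kG$-modules.
\begin{enumerate}[\rm(1)]
\item A bounded complex $X$ of $p$-permutation modules satisfies $H_m(X^H)=0$ for all $m>0$ and $H\le G$ if and only if, for each $p$-subgroup $P$, the Brauer quotient $X(P)$ has no homology in degrees greater than $\delta(P)$.
\item $\Pf(A)$ is contravariantly finite. There is an explicit endo-$p$-permutation module $V$ and a dualizing $(A,B)$-bimodule with $B=\End_{kG}(M\otimes V)$.
\item $A$ is Cohen-Macaulay if and only if the Sylow $p$-subgroups of $G$ are cyclic or dihedral.
\end{enumerate}
\end{theorem}

Finally, for a Cohen-Macaulay algebra $A$ with dualizing module $W$, let $\CM A$ be the category of modules $X$ with $\Ext^{>0}_A(X,W)=0$. Auslander and Reiten asked whether $\CM A=\Omega^d(\mod A)$, where $d=\fidim A\ge1$, forces $A$ to be Iwanaga-Gorenstein. Counterexamples with $d=2$ were found in \cite{CIM}.

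\begin{theorem}[Theorem \ref{all d}]
For each $d\ge1$ there is a Cohen-Macaulay algebra $A$ which is not Iwanaga-Gorenstein and satisfies $\fidim A=\domdim A=d$ and $\CM A=\Omega^d(\mod A)$.
\end{theorem}

All three theorems rest on Theorem \ref{layered main}, which concerns algebras for which $\Ext^*_A(-,A)$ is triangular in a suitable sense. In \cite{CIM} the dualizing module is obtained by mutating twice at one set of vertices. Here each layer of vertices is shifted by its own depth, using silting reduction \cite{IY}. This is modelled on perverse equivalences \cite{CR} and on the tilting objects attached to functions on the spectrum of a commutative ring \cite{HNS}. Bimodules which are strong tilting on both sides, and a different reduction of contravariant finiteness to idempotent subalgebras, are studied in \cite{HZNS}.

Two limitations should be stated. We do not prove that the depths of an arbitrary finitary rigid category are finite; see Example \ref{tensor category} for what this would entail. Also, Theorem \ref{intro Mackey} shows that $B$ can differ from $A$, so the second algebra in Definition \ref{def dualizing} is needed.

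\section{Preliminaries}

Algebras are finite dimensional over a field $k$, modules are finitely generated right modules unless stated otherwise, and $D=\Hom_k(-,k)$. Put $\per A:=\Kb(\proj A)$. Morphisms between complexes of modules are taken in the derived category. For a complex $X$, put $\inf X:=\inf\{m\mid H^m(X)\ne0\}$. For $X\in\per A$, let $\pdim X$ be the largest $m$ such that the minimal complex of $X$ is nonzero in degree $-m$. We write $\Hom(X,Y[>0])=0$ if $\Hom(X,Y[m])=0$ for all $m>0$. An object $T$ is \emph{presilting} if $\Hom(T,T[>0])=0$, and \emph{silting} in $\TT$ if moreover $\thick T=\TT$.

A tilting module is a module which is silting in $\per A$. If $T$ is one and $B=\End_A(T)$, then ${}_BT$ is a tilting module with endomorphism algebra $A$ \cite{Miy}. We call $T$ \emph{strong} if $\Ext^{>0}_A(\Pf(A),T)=0$, that is, if $DT$ is $\Ext$-maximal.

\begin{proposition}[{\cite[Section 6]{AR1}, see also \cite[Section 1]{CIM}}]\label{strong}\
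\begin{enumerate}[\rm(1)]
\item $A$ has a strong tilting module $T$ if and only if $\Pf(A)$ is contravariantly finite. Then $\add T$ is unique and $\fpdim A=\pdim T$.
\item A tilting $A$-module $T$ is strong as a left $\End_A(T)$-module if and only if every simple $A$-module embeds in $T$.
\end{enumerate}
\end{proposition}

Thus the dualizing bimodules are the duals $W=DT$ of the tilting bimodules ${}_BT_A$ which are strong on both sides. The equivalences \eqref{sharp} follow by a standard argument. The functors $\Hom_A(-,T)$ and $\Hom_{B^{\op}}(-,T)$ are exact on modules of finite projective dimension and send projectives to $\add T$. Hence they are mutually inverse dualities between $\Pf(A)$ and $\Pf(B^{\op})$, and one composes with $D$. Note also that if $A$ is Iwanaga-Gorenstein, then $DA$ is its strong tilting module.

\begin{proposition}[{\cite[Sections 2 and 3]{IY}}]\label{silting}
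Let $\TT\subset\per A$ be a thick subcategory, $T'\in\TT$ a presilting object and $\UU=\thick T'$. Let $\UU'$ and $\UU''$ be the extension closures of the categories $\add T'[m]$ for $m\le0$ and for $m>0$, respectively.
\begin{enumerate}[\rm(1)]
\item Each $U\in\UU$ lies in a triangle $U'\to U\to U''\to U'[1]$ with $U'\in\UU'$ and $U''\in\UU''$. Moreover, $U\in\UU'$ if and only if $\Hom(U,T'[>0])=0$.
\item Each object of $\TT/\UU$ is isomorphic there to some $Z\in\TT$ with $\Hom(Z,T'[>0])=0=\Hom(T',Z[>0])$.
\item A silting object of $\TT$ having $T'$ as a direct summand is silting in $\TT/\UU$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{criterion}
Let $T$ be silting in $\per A$. Assume that, for $X\in\per A$, we have $\inf X\ge0$ if and only if $\Hom(X,T[>0])=0$. Then $T$ is a strong tilting module.
\end{lemma}

\begin{proof}
Taking $X=T$ and $X=A$ shows that $T$ is a module. Taking $X\in\Pf(A)$ shows that it is strong.
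\end{proof}

\section{Dualizing bimodules over layered algebras}

Let $A$ be a basic algebra with a fixed complete set of primitive orthogonal idempotents. Consider two strictly increasing chains
\[0=e_0<e_1<\cdots<e_n=1\quad\text{and}\quad0=f_0<f_1<\cdots<f_n=1\]
of sums of these idempotents. For $1\le i\le n$, put
\[S_i:=\top\,(e_i-e_{i-1})A,\qquad d_i:=\inf\{m\mid\Ext_A^m(S_i,f_iA)\ne0\},\qquad\UU_i:=\thick(f_iA).\]
We also put $\UU_0:=0$.

\begin{definition}
The chains form a \emph{layering} with \emph{depths} $d_1,\dots,d_n$ if the following hold for each $i$.
\begin{enumerate}[(L1)]
\item We have $\Ext^m_A(N,f_iA)=0=\Ext^m_{A^{\op}}(N',Ae_i)$ for all $m\ge0$, all modules $N$ with $Ne_i=0$ and all left modules $N'$ with $f_iN'=0$.
\item If $d_i<\infty$, then $\Ext_A^{d_i}(S,f_iA)\ne0$ for each simple summand $S$ of $S_i$, and each simple left $f_iAf_i$-module annihilated by $f_{i-1}$ embeds in $E_i:=\Ext^{d_i}_A(S_i,f_iA)$.
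\end{enumerate}
\end{definition}

By (L1), $f_{i-1}E_i=0$. Hence (L2) is automatic at $i$ if $e_i-e_{i-1}$ and $f_i-f_{i-1}$ are primitive. The main result of this section is the following.

\begin{theorem}\label{layered main}
Let $A$ have a layering with depths $d_1,\dots,d_n$.
\begin{enumerate}[\rm(1)]
\item We have $\fpdim A=\max_id_i$.
\item Assume that all $d_i$ are finite. Choose successively $Z_i\in\UU_i$ with $Z_i\simeq f_iA[d_i]$ in $\UU_i/\UU_{i-1}$ and
\[\Hom(Z_i,Z_j[>0])=0=\Hom(Z_j,Z_i[>0])\quad\text{for all }j<i.\]
Such a choice is always possible, and $T:=Z_1\oplus\cdots\oplus Z_n$ is a tilting module which is strong on both sides. Thus $DT$ is a dualizing bimodule.
\item $A$ is Cohen-Macaulay if and only if all $d_i$ are finite and $\End_A(T)$ is Morita equivalent to $A$.
\end{enumerate}
\end{theorem}

We prepare three lemmas. For $X\in\UU_i$, put
\[\pdim_iX:=\sup\{m\mid\Hom(X,\top\,(f_i-f_{i-1})A\,[m])\ne0\}.\]
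This is the largest $m$ such that the term $X^{-m}$ of the minimal complex is not in $\add f_{i-1}A$. It only depends on the image of $X$ in $\UU_i/\UU_{i-1}$. A difference $d-q$ is read as $\infty$ if $d=\infty$ or $q=-\infty$.

\begin{lemma}\label{local AB}
For $X\in\UU_i$ we have $\inf\RHom_A(S_i,X)=d_i-\pdim_iX$.
\end{lemma}

\begin{proof}
Assume that $X$ is minimal and put $q:=\pdim_iX$. There is a spectral sequence with first page
\[\Ext^b_A(S_i,X^a)=X^af_i\otimes_{f_iAf_i}\Ext_A^b(S_i,f_iA)\]
converging to $\Hom(S_i,X[a+b])$. These terms vanish for $b<d_i$, and by (L1) they vanish for $a<-q$. So we may assume that $d_i$ and $q$ are finite. Then $\Hom(S_i,X[m])=0$ for $m<d_i-q$, and $\Hom(S_i,X[d_i-q])$ is the kernel of
\[X^{-q}f_i\otimes_{f_iAf_i}E_i\to X^{-q+1}f_i\otimes_{f_iAf_i}E_i.\]
The differential is a radical map, so this kernel contains $X^{-q}f_i\otimes_{f_iAf_i}\soc E_i$. The latter is nonzero by (L2).
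\end{proof}

\begin{lemma}\label{detect}
For $X\in\UU_i$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item $\inf X\ge0$.
\item $\inf Xe_i\ge0$.
\item $\inf Xe_{i-1}\ge0$ and $\pdim_iX\le d_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) implies (ii), and it implies (iii) by Lemma \ref{local AB}. Suppose that $m:=\inf X<0$, and let $S$ be a simple submodule of $H^m(X)$. Then $\Hom(S,X[m])\ne0$, so $Se_i\ne0$ by (L1), and (ii) fails. Moreover, either $Se_{i-1}\ne0$ or $S\in\add S_i$. In both cases (iii) fails, in the second by Lemma \ref{local AB}.
\end{proof}

The next lemma uses the condition on left modules in (L1).

\begin{lemma}\label{compare}
For $X\in\per A$ and $Y\in\UU_i$, there is $U\in\UU_i$ such that $H^m(Ue_i)\simeq H^m(Xe_i)$ for all $m<0$ and $\Hom(U,Y[m])\simeq\Hom(X,Y[m])$ for all $m>0$.
\end{lemma}

\begin{proof}
Put $e:=e_i$ and $f:=f_i$. Write $(-)^*$ for the $A$-dual of a complex of projective left or right modules. Take a projective resolution $Q\to fX^*$ over $fAf$, put $R:=Af\otimes_{fAf}Q$, and let $N$ be the cone of the natural map $R\to X^*$. Then $N$ is a bounded above complex of projective left modules and $fN$ is acyclic. Hence $Y\otimes_AN$ is acyclic, and so is $\Hom_{A^{\op}}(N,Ae)$ by (L1). Therefore
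\[H^m(Xe)\simeq H^m(R^*e)\quad\text{and}\quad\Hom(X,Y[m])\simeq H^m(Y\otimes_AR)\quad\text{for all }m.\]
Let $R'\subset R$ be the subcomplex formed by the terms of degree at least $-s$. For large $s$, replacing $R$ by $R'$ changes neither $H^m(R^*e)$ for $m<0$ nor $H^m(Y\otimes_AR)$ for $m>0$. Take $U:=(R')^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layered main}]
We show by induction on $i$ that, if $d_1,\dots,d_i$ are finite, then $Z_i$ can be chosen, $T_i:=Z_1\oplus\cdots\oplus Z_i$ is silting in $\UU_i$, and
\begin{equation}\label{star}
\inf X\ge0\iff\Hom(X,T_i[>0])=0\qquad\text{for all }X\in\UU_i.
\end{equation}
The case $i=0$ is trivial. Assume the statement for $i-1$, put $T':=T_{i-1}$, and allow $d_i=\infty$ for the moment.

Let $X\in\UU_i$. Apply Lemma \ref{compare} with the index $i-1$ and $Y=T'$. By Lemma \ref{detect} and \eqref{star} for the resulting object $U\in\UU_{i-1}$, we have $\inf Xe_{i-1}\ge0$ if and only if $\Hom(X,T'[>0])=0$. Lemma \ref{detect} now gives
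\begin{equation}\label{step}
\inf X\ge0\iff\Hom(X,T'[>0])=0\ \text{ and }\ \pdim_iX\le d_i.
\end{equation}
By Proposition \ref{silting}(2), for each integer $g\ge0$ there is $Z\in\UU_i$ with $Z\simeq f_iA[g]$ in $\UU_i/\UU_{i-1}$ and $\Hom(Z,T'[>0])=0=\Hom(T',Z[>0])$. We have $\pdim_iZ=g$. If $g\le d_i$, then $\inf Z\ge0$ by \eqref{step}. The cokernel of $Z^{-1}\to Z^0$ then has finite projective dimension, which is at least $g$ if $g>0$. Thus
\begin{equation}\label{lower}
\fpdim A\ge d_i,
\end{equation}
also when $d_i=\infty$.

Now assume $d_i<\infty$, and let $Z=Z_i$ be any such object for $g=d_i$. Then $\inf T_i\ge0$ and $\thick T_i=\UU_i$. Let $X\in\UU_i$ satisfy $\inf X\ge0$, and let $u:X\to Z[m]$ be a morphism with $m>0$. We claim that $u=0$. In $\UU_i/\UU_{i-1}$, the object $X$ lies in the extension closure of the categories $\add f_iA[j]$ with $j\le d_i$, by \eqref{step}. Moreover $f_iA$ is silting there, by Proposition \ref{silting}(3). So $u$ vanishes in the quotient and factors through some $U\in\UU_{i-1}$. Take a triangle $U'\to U\to U''\to U'[1]$ as in Proposition \ref{silting}(1). We have $\Hom(X,U'')=0$ by \eqref{step}, and $\Hom(U',Z[m])=0$ by the choice of $Z$. Hence $u=0$.

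This proves the forward implication in \eqref{star}. Taking $X=T_i$ shows that $T_i$ is silting in $\UU_i$. The reverse implication follows from Proposition \ref{silting}(1) and $\inf T_i\ge0$. The induction is complete.

(2) By Lemma \ref{criterion}, $T$ is a strong tilting module. Let $S$ be a simple summand of $S_i$. The functor $\RHom_A(S,-)$ vanishes on $\UU_{i-1}$ by (L1), so
\[\Hom_A(S,Z_i)\simeq\Ext^{d_i}_A(S,f_iA)\ne0\]
by (L2). Thus every simple module embeds in $T$, and Proposition \ref{strong}(2) applies.

(1) By \eqref{lower}, we may assume that all depths are finite, and only the upper bound remains. We show by induction on $i$ that $\pdim X\le\max(d_1,\dots,d_i)$ for $X\in\UU_i$ with $\inf X\ge0$. Suppose that $X$ is minimal and that $m:=\pdim X$ exceeds this bound. By Lemma \ref{detect}, $X^{-m}\in\add f_{i-1}A$. By minimality, $\Hom(X,f_{i-1}A[m])\ne0$. Lemmas \ref{compare} and \ref{detect} give $U\in\UU_{i-1}$ with $\inf U\ge0$ and $\Hom(U,f_{i-1}A[m])\ne0$. Then $\pdim U\ge m$, a contradiction.

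(3) This follows from (1), (2), the uniqueness in Proposition \ref{strong}(1), and \cite[1.3]{AR2}.
\end{proof}

\section{Dualizing bimodules coming from monoidal categories}

Let $\CC$ be a finitary rigid category with unit $\one$, basic additive generator $M$ and algebra $A$. We identify $A$-modules with contravariant $k$-linear functors $\CC\to\mod k$, and write $P_X:=\CC(-,X)$. An \emph{ideal} of $\CC$ is a full subcategory closed under sums, summands and tensoring with arbitrary objects on either side. We use the notation $\depth J$, $M_J$ and $\pdim_J$ from the introduction. A \emph{positive grading} of $A$ is a grading by $\mathbb N$ whose degree zero part is semisimple.

\begin{theorem}\label{monoidal main}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item For each $X\in\Kb(\CC)$, we have
\[\inf X=\min_J(\depth J-\pdim_JX)\quad\text{and}\quad\pdim X=\max_J\pdim_JX.\]
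\item We have $\fpdim A=\fidim A=\max_J\depth J$.
\item The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item All cells have finite depth.
\item $\Pf(A)$ is contravariantly finite.
\item $A$ has a dualizing bimodule.
\item $\RHom_A(N,A)\ne0$ for each nonzero $A$-module $N$.
\end{enumerate}
\item These conditions hold if $A$ admits a positive grading.
\end{enumerate}
\end{theorem}

The rest of this section is devoted to the proof. We use the following standard facts.

If $F^\vee$ is a dual of $F$, then the zigzag identities make $F$ a retract of $F\otimes F^\vee\otimes F$, and $F^\vee$ a retract of $F^\vee\otimes F\otimes F^\vee$. So $F$ and $F^\vee$ generate the same ideal. In particular, both duals of $M_J$ are isomorphic to $M_J$, and similarly for $M$.

A $k$-linear functor $\alpha$ induces an exact functor $\alpha^*:N\mapsto N\circ\alpha$ on modules. If $\alpha$ is left adjoint to $\beta$, then $\alpha^*$ is left adjoint to $\beta^*$, and there are natural isomorphisms
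\begin{equation}\label{adjunction}
\alpha^*P_X\simeq P_{\beta X},\qquad\Ext^m(\alpha^*N,N')\simeq\Ext^m(N,\beta^*N').
\end{equation}

Number the cells $J_1,\dots,J_n$ so that each $\CC_i:=\add(J_1\cup\cdots\cup J_i)$ is an ideal, and put $\CC_0:=0$. Let $e_i=f_i\in A$ be the idempotent corresponding to $\CC_i$. We will show that these chains form a layering.

\begin{lemma}\label{triangular}
Let $K\in\CC$, and let $F$ be an indecomposable outside the ideal generated by $K$. Then $\Ext_A^m(S_F,P_K)=0$ for all $m\ge0$. Consequently {\rm(L1)} holds, and $d_i=\depth J_i$.
\end{lemma}

\begin{proof}
Let $\alpha$ be left adjoint to $K\otimes-$, and let $\gamma$ be left adjoint to $\alpha$. Then $\gamma=K'\otimes-$ for a double dual $K'$ of $K$. Since $K'$ generates the same ideal as $K$, we have $\gamma^*S_F=0$. By \eqref{adjunction},
\[\Ext_A^m(S_F,P_K)\simeq\Ext_A^m(S_F,\alpha^*P_{\one})\simeq\Ext_A^m(\gamma^*S_F,P_{\one})=0.\]
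For left modules, apply this to $\CC^{\op}$, which is finitary rigid and has the same ideals.
\end{proof}

For (L2) we need the following lemma. Its proof is a variant of the Perron-Frobenius argument used in \cite{KMMZ} for simple transitive $2$-representations.

\begin{lemma}\label{Perron}
Let $\JJ$ be a Hom-finite Krull-Schmidt $k$-category with finitely many indecomposables. Let $\varphi$ be a self-adjoint endofunctor such that $\varphi^2\in\add\varphi$ and $\add\varphi(F)=\JJ$ for each $F\ne0$. Then, for each nonzero $N\in\mod\JJ$, every simple module occurs in the top and in the socle of $\varphi^*N$.
\end{lemma}

\begin{proof}
Put $\Phi:=\varphi^*$. For each simple $S$, the module $\Phi S$ is nonzero on every nonzero object. So the matrix of $\Phi$ on the Grothendieck group, in the basis of simples, has positive entries. By the Perron-Frobenius theorem, there are $\lambda>0$ and an additive real function $w$ on $\mod\JJ$, positive on nonzero modules, such that $w(\Phi L)=\lambda w(L)$ for all $L$.

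Write $P(L)$ for the projective cover of $L$. Among the indecomposable summands of $\Phi N$, choose $L$ such that $c:=w(P(L))/w(L)$ is minimal. Since $\Phi L\in\add\Phi^2N\subset\add\Phi N$, we have
\[w(P(\Phi L))\ge c\,w(\Phi L)=\lambda\,w(P(L))=w(\Phi P(L)).\]
By \eqref{adjunction}, $\Phi P(L)$ is a projective generator. The inequality shows that the epimorphism $\Phi P(L)\to\Phi L$ is a projective cover. Hence every simple occurs in the top of $\Phi L$, and so in that of $\Phi N$.

Now let $S$ be simple. By what we have proved, $\Phi S$ maps onto a simple submodule of $N$. Thus $\Hom(S,\Phi N)\simeq\Hom(\Phi S,N)\ne0$.
\end{proof}

\begin{proposition}\label{is layered}
The idempotents $e_i=f_i$ form a layering of $A$ with depths $\depth J_i$.
\end{proposition}

\begin{proof}
It remains to check (L2). Fix $i$ with $d:=d_i<\infty$. The functor $\varphi:=M\otimes-\otimes M$ is self-adjoint, and $\varphi^2\in\add\varphi$ because $M\otimes M\in\add M$. It preserves $\CC_i$ and $\CC_{i-1}$. Hence it induces a self-adjoint endofunctor of the additive quotient $\JJ:=\CC_i/[\CC_{i-1}]$. As $J_i$ is a cell, Lemma \ref{Perron} applies to $\JJ$ and to $\JJ^{\op}$.

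Let $\mathcal S\supset\mathcal S'$ be the Serre subcategories of modules vanishing on $\CC_{i-1}$ and on $\CC_i$, respectively. Restriction to $\CC_i$ identifies $\mathcal S/\mathcal S'$ with $\mod\JJ$, compatibly with $\varphi^*$. For $N\in\mathcal S$ and $K\in\CC_i$, put
\[E(N)(K):=\Ext^d_A(N,P_K).\]
By Lemma \ref{triangular}, $E(N)$ is a covariant functor on $\JJ$. The groups $\Ext^m_A(N,P_K)$ vanish for $m<d$, and they vanish for all $m$ if $N\in\mathcal S'$. Therefore $E$ induces a left exact contravariant functor $\mod\JJ\to\mod\JJ^{\op}$. By \eqref{adjunction}, we have $E(\varphi^*N)\simeq\varphi^*E(N)$.

Choose $F_0\in J_i$ with $E(S_{F_0})\ne0$, and let $F\in J_i$. By Lemma \ref{Perron}, $S_{F_0}$ is a quotient of $\varphi^*S_F$ in $\mod\JJ$. So $E(S_{F_0})$ embeds in $\varphi^*E(S_F)$, and $E(S_F)\ne0$. This is the first half of (L2).

By Lemma \ref{Perron} for $\JJ^{\op}$, every simple $\JJ^{\op}$-module embeds in $\varphi^*E(S_F)\simeq E(\varphi^*S_F)$. Applying the left exact functor $E$ to a composition series of $\varphi^*S_F$, we see that it embeds in $E(S_K)$ for some $K\in J_i$. This is the second half.
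\end{proof}

\begin{proof}[Proof of Theorem \ref{monoidal main}]
For $J=J_i$, put $\Psi_J:=(M_J\otimes-)^*$. This is an exact self-adjoint functor on $\mod A$. It sends $X\in\Kb(\CC)$ to $M_J\otimes X\in\UU_i$, and $\pdim_JX=\pdim_i\Psi_JX$. For $F\in J$, the module $\Psi_JS_F$ vanishes on $\CC_{i-1}$. It is nonzero, as one sees by evaluating at $F^\vee\otimes F$.

(1) We may assume $X\ne0$. By Lemma \ref{local AB}, for $J=J_i$ we have
\[\inf X\le\inf\Psi_JX\le\inf\RHom_A(S_i,\Psi_JX)=\depth J-\pdim_JX.\]
Let $m:=\inf X$, and choose a simple submodule $S_F$ of $H^m(X)$. Let $J=J_i$ be the cell of $F$. Then $\Psi_JS_F$ is a nonzero submodule of $H^m(\Psi_JX)$, so $\Hom(\Psi_JS_F,\Psi_JX[m])\ne0$. The composition factors of $\Psi_JS_F$ belong to cells $J_j$ with $j\ge i$. Those with $j>i$ do not contribute, by (L1). Hence $\Hom(S_i,\Psi_JX[m])\ne0$, and the first formula follows.

For the second formula, let $m:=\pdim X$. Clearly $\pdim_JX\le m$ for all $J$. Choose $F$ with $\Hom(X,S_F[m])\ne0$, and let $J=J_i$ be its cell. The counit $\Psi_J^2S_F\to S_F$ is nonzero because $\Psi_JS_F\ne0$, so it is surjective. Since $\Hom(X,-[m])$ is right exact on modules, we obtain
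\[\Hom(\Psi_JX,\Psi_JS_F[m])\simeq\Hom(X,\Psi_J^2S_F[m])\ne0.\]
As $\Psi_JX\in\UU_i$, again only composition factors from $J_i$ contribute. Thus $\pdim_JX\ge m$.

(2) Taking duals gives $A\simeq A^{\op}$. Now apply Proposition \ref{is layered} and Theorem \ref{layered main}(1).

(3) The implication (i)$\Rightarrow$(iii) is Theorem \ref{layered main}(2), and (iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow from Proposition \ref{strong} and (2). If (iii) holds, then each simple module embeds in the tilting module $T$. So $\Hom_A(N,T)\ne0$ for $N\ne0$, and (iv) follows since $T\in\per A$. If $\depth J=\infty$ and $F\in J$, then
\[\RHom_A(\Psi_JS_F,A)\simeq\RHom_A(S_F,P_{M_J\otimes M})=0,\]
so (iv) fails.

(4) We use Wilson's method of graded Cartan matrices \cite{W}. We may take the primitive idempotents $\varepsilon_F$ in degree zero. Let $c(t)$ be the matrix of graded dimensions of the spaces $\varepsilon_FA\varepsilon_K$. Then $c(0)$ is an invertible diagonal matrix. The $m$-th term of the minimal graded projective resolution of a simple module is generated in degrees at least $m$. So the alternating sums of graded Betti numbers of the simples form a matrix $q(t)$ of power series, and $q(t)c(t)=c(0)$.

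The graded Euler characteristics of $\Ext^*_A(S_F,P_K)$ form the matrix $q(t^{-1})c(t)^{\mathrm T}$. This matrix is invertible over $\mathbb Q((t^{-1}))$, and it is block triangular with respect to the cells by Lemma \ref{triangular}. Hence its diagonal blocks are nonzero, and all depths are finite.
\end{proof}

\begin{example}\label{tensor category}
In a non-semisimple finite tensor category, the unit and the projective objects generate a finitary rigid category with two cells. By Lemma \ref{two layers} below and M\"uller's theorem \cite{Mu}, the depths are $0$ and $1+\inf\{m>0\mid\Ext^m(\one,\one)\ne0\}$. So finiteness of all depths in general would imply that every non-semisimple finite tensor category has nonzero cohomology in some positive degree.
\end{example}

\section{Cohomological Mackey functors}

\subsection{Main results}

Let $k$ be algebraically closed of characteristic $p$, and let $G$ be a finite group. Let $\CC=\CC_G$ be the category of $p$-permutation $kG$-modules, that is, of summands of permutation modules. We keep the notation $M$ and $A$, and write $H_m=H^{-m}$. For $X\in\Kb(\CC)$, the value of the $A$-module $H_m(X)$ at $k[G/H]$ is $H_m(X^H)$. The Klein four-group counts as dihedral.

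We use the following properties of the Brauer quotient $X\mapsto X(P)$ at a $p$-subgroup $P$; see \cite{Br} or \cite[\S27]{Th}. It is an additive functor from $\CC$ to $k[N_G(P)/P]$-modules which commutes with tensor products and duals, and it sends a permutation module $k\Omega$ to $k[\Omega^P]$. For an indecomposable $F$, we have $F(P)\ne0$ if and only if $P$ lies in a vertex of $F$. The map $F\mapsto F(P)$ is a bijection from the set $J_P$ of indecomposables with vertex $P$ to the set of indecomposable projective $k[N_G(P)/P]$-modules.

For a $p$-subgroup $Q$, let $\Omega_Q:=G/Q\sqcup G/Q$. Let $C_Q$ be the augmentation $k\Omega_Q\to k$, viewed as a complex in homological degrees $1$ and $0$. Put $\omega_Q(P):=1$ if $P$ is conjugate to a subgroup of $Q$, and $\omega_Q(P):=0$ otherwise. Then the homology of $C_Q(P)$ is nonzero exactly in degree $\omega_Q(P)$. By unitriangularity, there are unique integers $n_Q$, indexed by conjugacy classes, with $\delta=\sum_Qn_Q\omega_Q$. Put
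\[C:=\bigotimes_QC_Q^{\otimes n_Q},\]
where negative powers mean powers of the dual. The homology of $C(P)$ is nonzero exactly in degree $\delta(P)$. Since $\delta(1)=0$, the complex $C$ of $kG$-modules has a single homology module $V$, in degree $0$. Such complexes are endosplit $p$-permutation resolutions in the sense of Rickard; see \cite{Mil}.

\begin{theorem}\label{Mackey main}
The following assertions hold.
\begin{enumerate}[\rm(1)]
\item The cells of $\CC$ are the sets $J_P$. We have $\depth J_P=\delta(P)$ and
\[\pdim_{J_P}X=\sup\{m\mid H_m(X(P))\ne0\}\quad\text{for }X\in\Kb(\CC).\]
In particular, $\inf X\ge0$ if and only if $H_m(X(P))=0$ for all $P$ and all $m>\delta(P)$.
\item $M\otimes C$ is a tilting $A$-module which is strong on both sides, with endomorphism algebra $\End_{kG}(M\otimes V)$.
\item $A$ is Cohen-Macaulay if and only if it is Iwanaga-Gorenstein, if and only if the Sylow $p$-subgroups of $G$ are cyclic or dihedral.
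\end{enumerate}
\end{theorem}

We use Tambara's theorem \cite[Theorem A]{Ta} only for an elementary abelian group of rank $r\ge1$, where it states that $\fpdim A=r+1$. The last equivalence in (3) is \cite[Theorem 1.1]{BSW}. For this category, the second formula of Theorem \ref{monoidal main}(1) goes back to Bouc \cite{Bo}.

\subsection{Proof of Theorem \ref{Mackey main}}

\begin{proof}[Proof of Theorem \ref{Mackey main}(1)]
The relatively $P$-projective objects of $\CC$ form an ideal, generated by $k[G/P]$. If $F\in J_P$, then the restriction of $F$ to $P$ has a trivial summand, so $k[G/P]$ is a summand of $F\otimes k[G/P]$. Thus $F$ generates this ideal, and the cells are the sets $J_P$.

Let $Y$ be the minimal complex of $M_{J_P}\otimes X$. Its terms are relatively $P$-projective. So $Y(P)$ is a complex of projective $k[N_G(P)/P]$-modules, and it is nonzero exactly in the degrees where $Y$ has a summand from $J_P$. It is minimal, because non-isomorphic objects of $J_P$ have non-isomorphic Brauer quotients and radical endomorphisms are nilpotent. Group algebras are selfinjective, so $Y(P)$ has nonzero homology at its leftmost nonzero term. Since $Y(P)$ is homotopy equivalent to $M_{J_P}(P)\otimes X(P)$, the formula for $\pdim_{J_P}X$ follows.

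We compute the depth in three steps. For a $p$-group $P$, let $\gamma(P)$ be the depth of the cell $\{k\}$ of $\CC_P$.

(i) We have $\depth J_P=\gamma(P)$. Indeed, induction and restriction between $\CC_P$ and $\CC_G$ are biadjoint. So for $F\in J_P$, \eqref{adjunction} gives
\[\Ext^m(S_F,P_{k[G/P]})\simeq\Ext^m(S_F\circ\Ind_P^G,P_k).\]
The functor $S_F\circ\Ind_P^G$ vanishes on $k[P/H]$ for $H<P$, but not on $k$. Hence it is a nonzero sum of copies of $S_k$. All objects of $J_P$ are summands of $k[G/P]$, and the other summands have smaller vertices. The claim follows from Lemma \ref{triangular}.

(ii) For $P\ne1$, the number $\gamma(P)$ only depends on the Frattini quotient of $P$. Let $\Omega$ be the disjoint union of the sets $P/Q$ over all maximal subgroups $Q$. Consider the augmented \v Cech complex
\[L=(\cdots\to k[\Omega^2]\to k[\Omega]\to k),\]
with $k$ in degree $0$, as a complex of projective modules over $\CC_P$. Each proper subgroup fixes a point of $\Omega$, so $L$ is contractible over it. Thus all homology modules of $L$ are sums of copies of $S_k$. Moreover $H_0(L)=S_k$, since the augmentation vanishes on $(k\Omega)^P$. The triangle $\tau^{\le-1}L\to L\to S_k$ then shows that
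\[\gamma(P)=\inf\RHom(S_k,P_k)=\inf\Hom_{kP}(L,k).\]
The last complex only depends on the Frattini quotient.

(iii) Clearly $\gamma(1)=0$. Let $P$ be elementary abelian of rank $r\ge1$. By (i), Theorem \ref{monoidal main}(2) and Tambara's theorem, $\max_{H\le P}\gamma(H)=r+1$. By induction on $r$, proper subgroups $H$ satisfy $\gamma(H)\le r$. Hence $\gamma(P)=r+1$.

The last assertion of (1) now follows from Theorem \ref{monoidal main}(1).
\end{proof}

Part (2) is contained in the following more precise statement. For $n\ge0$, put
\[T_n:=M\otimes C^{\otimes n}\quad\text{and}\quad A_n:=\End_{kG}(M\otimes V^{\otimes n}).\]

\begin{proposition}\label{iterate}
$T_n$ is a tilting complex with endomorphism algebra $A_n$. Under the resulting equivalence $\per A\simeq\per A_n$, the object $T_{n+1}$ corresponds to a strong tilting $A_n$-module.
\end{proposition}

\begin{proof}
By the K\"unneth formula, $\pdim_{J_P}(X\otimes C^{\otimes j})=\pdim_{J_P}X+j\delta(P)$ for all $j\in\mathbb Z$. Apply the second formula of Theorem \ref{monoidal main}(1) to $Y:=C^{\otimes n}\otimes C^{\otimes-n}$ and to its dual. It shows that $Y$ is homotopy equivalent to a $p$-permutation module in degree $0$, which must be $\End_k(V^{\otimes n})$. Therefore
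\[\Hom(T_n,T_n[m])\simeq\Hom(M,M\otimes Y[m])\]
vanishes for $m\ne0$, and taking homology gives an isomorphism $\End(T_n)\simeq A_n$. The Brauer quotient of $Y$ at a Sylow subgroup is nonzero, so $M\otimes Y$ is an additive generator of $\CC$. It lies in $\thick T_n$, which is closed under tensor products with arbitrary objects. Thus $T_n$ is a tilting complex.

For $X\in\Kb(\CC)$, both formulas of Theorem \ref{monoidal main}(1) give
\begin{align*}
\Hom(T_n,X[m])=0\text{ for all }m<0&\iff\inf(X\otimes C^{\otimes-n})\ge0\\
&\iff\pdim_{J_P}X\le(n+1)\delta(P)\text{ for all }P\\
&\iff\pdim(X\otimes C^{\otimes-(n+1)})\le0\\
&\iff\Hom(X,T_{n+1}[>0])=0.
\end{align*}
Now apply Lemma \ref{criterion} to $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mackey main}(2)]
By Proposition \ref{iterate}, $T_1$ is a strong tilting $A$-module with endomorphism algebra $A_1$. All depths are finite, so by Theorem \ref{layered main}(2) and Proposition \ref{strong}(1) it is strong on both sides.
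\end{proof}

For the last part we recall the Dade group of a $p$-group $S$; see \cite[\S\S28, 29]{Th}. Let $N$ be a $kS$-module such that $\End_k(N)$ is a permutation module with nonzero Brauer quotient at $S$. This Brauer quotient is then a full matrix algebra. Up to isomorphism, $N$ has a unique indecomposable summand with vertex $S$, its \emph{cap}. The caps form an abelian group $\mathrm D(S)$, with addition induced by the tensor product.

By \cite{BY}, there is a homomorphism $\Theta$ from the group of conjugation invariant integer functions on the subgroups of $S$ to $\mathrm D(S)$ with the following two properties. For a nonempty finite $S$-set $\Omega$ with $|\Omega^S|\ne1$, it sends the indicator function of $\{P\mid\Omega^P\ne\emptyset\}$ to the class of the kernel of $k\Omega\to k$. Each $f\in\ker\Theta$ satisfies Borel's condition
\begin{equation}\label{Borel}
f(H)-f(L)=\sum_{H<K<L}(f(K)-f(L))\qquad\text{whenever }H\lhd L\le S\text{ and }L/H\simeq C_p\times C_p.
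\end{equation}

\begin{proof}[Proof of Theorem \ref{Mackey main}(3)]
Let $S$ be a Sylow $p$-subgroup. By \cite[Theorem 1.1]{BSW}, it suffices to show that $S$ is cyclic or dihedral if $A$ is Cohen-Macaulay. In this case $A_1$ is Morita equivalent to $A$. By Proposition \ref{iterate} and induction, so is every $A_n$.

Both $kG$ and $V^{\otimes n}$ belong to $\add(M\otimes V^{\otimes n})$. Hence each indecomposable summand $N$ of $V^{\otimes n}$ satisfies
\[\dim N=\dim\Hom_{kG}(kG,N)\le|G|\dim A.\]
So the caps of the restrictions of the modules $V^{\otimes n}$ to $S$ have bounded dimension.

These caps are defined over $\mathbb F_p$. Indeed, $V^{\otimes n}$ has a form $V'$ over $\mathbb F_p$. The Brauer quotient of $\End_{\mathbb F_p}(V')$ at $S$ is central simple over $\mathbb F_p$, hence split. Lifting one of its primitive idempotents gives an absolutely indecomposable $\mathbb F_pS$-summand of $V'$ with vertex $S$.

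Thus only finitely many caps occur, and the class of $V$ in $\mathrm D(S)$ has finite order. By construction this class is $\Theta(\delta)$. It follows that $\delta$ satisfies \eqref{Borel}.

If $p$ is odd and $S$ is not cyclic, then $S$ has a subgroup $L\simeq C_p\times C_p$. For $H=1$, condition \eqref{Borel} reads $-3=-(p+1)$, a contradiction.

Let $p=2$, and suppose that $L\le S$ is minimal among the subgroups which are neither cyclic nor dihedral. Choose $H\lhd L$ with $L/H\simeq C_2\times C_2$. Then $H\ne1$. For the three intermediate subgroups $K_j$, condition \eqref{Borel} reads
\[r(K_1)+r(K_2)+r(K_3)=r(H)+2r(L).\]
By minimality, $r(K_j)\le2$. Hence $r(L)=2$, so that $H$ is the Frattini subgroup of $L$, and at least two of the $K_j$ are not cyclic. These two are dihedral, so each contains an involution outside $H$. The two involutions generate $L$. Thus $L$ is dihedral, a contradiction.
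\end{proof}

\section{Cohen-Macaulay algebras of arbitrary finitistic dimension}

We now give layered algebras for which the endomorphism algebra of the strong tilting module is the original algebra.

\begin{theorem}\label{all d}
For each $d\ge1$ there is a Cohen-Macaulay algebra $A$ which is not Iwanaga-Gorenstein and satisfies $\fidim A=\domdim A=d$ and $\CM A=\Omega^d(\mod A)$.
\end{theorem}

\begin{lemma}\label{two layers}
Let $A$ be basic and not selfinjective, and let $e\ne0$ be an idempotent such that $eA\simeq D(Ae)$ and $P:=(1-e)A$ is indecomposable. Then $e_1=f_1=e$ and $e_2=f_2=1$ form a layering with depths $0$ and $d:=\domdim A$. If $d$ is finite, then $eA\oplus\Omega^{-d}P$ is the tilting module of Theorem \ref{layered main}.
\end{lemma}

\begin{proof}
Condition (L1) holds because $eA\simeq D(Ae)$ and $Ae\simeq D(eA)$. We have $d_1=0$, and $E_1=\soc eA$ is annihilated by the radical of $\End_A(eA)$, as $eA$ is injective. This gives (L2) for $i=1$, and (L2) is automatic for $i=2$. The injective hull of $S_2$ is the only non-projective indecomposable injective module, so $d_2=\domdim A$.

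The first $d$ terms of the minimal injective resolution of $P$ lie in $\add eA$. Hence $\Omega^{-d}P\simeq A[d]$ in $\UU_2/\UU_1$. Since $eA$ is projective-injective, we can take $Z_1=eA$ and $Z_2=\Omega^{-d}P$.
\end{proof}

The next result gives a criterion for the Cohen-Macaulay property. For algebras whose finitistic and dominant dimensions agree, compare \cite{Mar}.

\begin{proposition}\label{twisted}
Let $\Lambda$ be a basic selfinjective algebra with Nakayama functor $\nu$, and let $X$ be an indecomposable non-projective module. Assume that $\Ext^j_\Lambda(X,X)\ne0$ for some $j>0$, and let $d-1$ be the least such $j$. Put $A:=\End_\Lambda(\Lambda\oplus X)$.
\begin{enumerate}[\rm(1)]
\item We have $\fpdim A=\domdim A=d$.
\item $A$ is Cohen-Macaulay if and only if $\Omega^{-d}X$ is a twist of $X$ by an automorphism of $\Lambda$.
\item If $A$ is Iwanaga-Gorenstein, then $\Omega^{-d}X\simeq\nu X$.
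\end{enumerate}
\end{proposition}

\begin{proof}
By M\"uller's theorem \cite{Mu}, $\domdim A=d$. Lemma \ref{two layers} applies to the idempotent $e$ of the summand $\Lambda$, and (1) follows from Theorem \ref{layered main}.

Since $d\ge2$, the module $T=eA\oplus\Omega^{-d}P$ has a projective presentation by objects of $\add eA$. Hence $\End_A(T)\simeq\End_\Lambda(Te)$. Moreover $\add Te=\add(\Lambda\oplus\Omega^{-d}X)$. By Theorem \ref{layered main}(3), $A$ is Cohen-Macaulay if and only if $A\simeq\End_\Lambda(\Lambda\oplus\Omega^{-d}X)$. An automorphism as in (2) gives such an isomorphism. Conversely, such an isomorphism can be chosen to preserve the idempotent $e$ of the projective-injective modules. Its restrictions to $eAe=\Lambda$ and $(1-e)Ae=X$ give the required twist.

If $A$ is Iwanaga-Gorenstein, then $\add T=\add DA$. Since $(DA)e\simeq D\Lambda\oplus\nu X$, we obtain (3).
\end{proof}

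\begin{proof}[Proof of Theorem \ref{all d}]
A Cohen-Macaulay algebra satisfies $\fidim A=\fpdim A$ \cite[1.6]{AR2}. If moreover $\fidim A=d\le\domdim A$, then $\CM A=\Omega^d(\mod A)$ by \cite[Corollary 2.2]{CIM}. So it suffices to find a non-Gorenstein Cohen-Macaulay algebra with $\fpdim A=\domdim A=d$.

(i) Assume $d\ge2$. Let $\Lambda$ be the path algebra of an oriented cycle with vertex set $\mathbb Z/(2d-2)$, modulo all paths of length $4$. Let $X_i$ be the uniserial module with top $i$ and socle $i+1$ of length two. Then $\Omega X_i=X_{i+2}$ and $\nu X_i=X_{i-3}$. The space
\[\Ext^j_\Lambda(X_0,X_0)=\underline{\Hom}_\Lambda(X_{2j},X_0)\]
vanishes for $0<j<d-1$, since $2j$ is not a composition factor of $X_0$. It is nonzero for $j=d-1$. The module $\Omega^{-d}X_0=X_{-2d}$ is the twist of $X_0$ by a rotation. It is not isomorphic to $\nu X_0=X_{-3}$, because the number of vertices is even. By Proposition \ref{twisted}, $A=\End_\Lambda(\Lambda\oplus X_0)$ has the required properties.

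(ii) Assume $d=1$. Let $A$ be given by the quiver with arrows $a_1,a_2:1\to2$ and $b_1,b_2:2\to1$, and the relations
\[b_ia_j=0\quad(i,j=1,2),\qquad a_1b_2=a_2b_1=0,\qquad a_1b_1=a_2b_2=:t.\]
Paths are composed from left to right, and $\dim A=7$. The projective module $P_1$ has dimension $4$ and simple socle $kt$, so it is the injective hull of the simple module at $1$. The injective hull of $P_2$ is the map $P_2\to P_1^2$ sending the generator to $(a_1,a_2)$. Its cokernel $Z$ has dimension vector $(2,3)$, and its socle is the three-dimensional space at the vertex $2$. Hence $\domdim A=1$. By Lemma \ref{two layers} and Theorem \ref{layered main}, $\fpdim A=1$ and $T=P_1\oplus Z$.

We compute $\End_A(T)$. The space $\Hom_A(P_1,Z)$ has a basis $u_1,u_2$ induced by the two inclusions $P_1\to P_1^2$. The space $\Hom_A(Z,P_1)$ has a basis $v_1,v_2$ induced by the maps $(t,0),(0,t):P_1^2\to P_1$. Thus $v_j\circ u_i$ equals $t$ for $i=j$ and is zero otherwise.

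An endomorphism of $Z$ lifts to a $2\times2$ matrix over $k[t]/(t^2)$ preserving the line spanned by $(a_1,a_2)$. The constant term of this matrix is therefore scalar. Multiples of $t$ map $P_1^2$ into its socle, which lies in $P_2$. Hence $\End_A(Z)=k$, and $u_i\circ v_j=0$ for all $i,j$.

So $a_j\mapsto v_j$ and $b_i\mapsto u_i$ define an isomorphism $A\simeq\End_A(T)$, and $A$ is Cohen-Macaulay. The indecomposable module $Z$ has non-simple socle, so it is not injective. Hence $A$ is not Iwanaga-Gorenstein.
\end{proof}

\end{document}
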